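\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\title[Critical varieties and compactified configuration spaces]{Critical varieties as images of compactified configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of Galashin's totally nonnegative critical varieties is the image of a compactified configuration space of points on a circle under a projection to a Grassmannian. We show that this projection embeds the interior, which proves Galashin's injectivity conjecture. On the boundary, we show that the preimage of a point can have the homotopy type of any finite simplicial complex. As an application, we find a totally nonnegative critical variety in $\Gr(6,14)$ which is not a manifold with boundary, and so is not homeomorphic to a polytope.
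\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A polygon inscribed in the unit circle has vertices $e^{2i\theta_1},\ldots,e^{2i\theta_n}$, where $\theta_1<\ldots<\theta_n<\theta_1+\pi$. By Ptolemy's theorem, the numbers $\sin(\theta_q-\theta_p)$ are the Pl\"ucker coordinates of a point of the totally nonnegative Grassmannian $\Gr_{\geq0}(2,n)$.

Using Kenyon's critical dimer weights~\cite{Ken}, P.~Galashin~\cite{G1} extended this construction to every loopless positroid cell $\Pi_f^{>0}\subset\Gr_{\geq0}(k,n)$. He defined a configuration space $\Theta_f$ of $n$ points on a circle and a map
$$
\Meas_f\colon\Theta_f\longrightarrow\Pi_f^{>0}
$$
(see Section~\ref{s2}). Its image $\Crit_f^{>0}$ is called a {\it critical cell}, and the closure $\Crit_f^{\geq0}$ of the image is called a {\it totally nonnegative critical variety}. The {\it injectivity conjecture} of~\cite{G1}, proved there for the top-dimensional positroid cell, says that $\Meas_f$ is a homeomorphism onto its image. We prove it in general (see Section~\ref{s3}):

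\medskip

\noindent{\bf Theorem~\ref{t1}.} {\it For every $f$, the map $\Meas_f\colon\Theta_f\to\Crit_f^{>0}$ is a homeomorphism.}

\medskip

To understand the closure, one has to let the points collide. For connected $f$, the space $\Theta_f$ has a compactification $\Comp_f$ which remembers the shapes of infinitesimal clusters. It is homeomorphic to a convex polytope generalizing the Bott-Taubes cyclohedron~\cite{BT,G3}, and by~\cite{G2} the map $\Meas_f$ extends to a projection
\begin{equation}\label{eq11}
\pi_f\colon\Comp_f\longrightarrow\Crit_f^{\geq0}.
\end{equation}
It is shown in~\cite{G2} that for the top cell with $2\leq k\leq n-1$, the target is homeomorphic to the second hypersimplex. This leaves open the problem of whether every $\Crit_f^{\geq0}$ is homeomorphic to a polytope. The closures of the positroid cells themselves are balls~\cite{GKL}, and the same has recently been proved for several other spaces from total positivity~\cite{EK,HX,Lam}.

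Our approach comes from the work of P.~Lambrechts, V.~Turchin, and I.~Voli\'c~\cite{LTV} on the projections between the permutohedron, cyclohedron, and associahedron. They determine which data about an infinitesimal configuration a projection forgets, and read off the preimage of a point from this. Their preimages need not be disks, but they are always contractible. We carry out the same analysis for~\eqref{eq11}. For suitable $f$, the projection remembers only certain {\it products} of ratios of distances inside a cluster, and these products can be made to perform a computation. We obtain the following (see Sections~\ref{s4}--\ref{s6}):

\medskip

\noindent{\bf Theorem~\ref{t2}.} {\it Every nonempty finite simplicial complex is homotopy equivalent to the preimage of a point of $\Crit_f^{\geq0}$ under $\pi_f$, for some connected $f$.}

\medskip

For one small example we describe the preimages of all nearby points as well. This answers the polytope problem in the negative (see Section~\ref{s7}). Below, $\HH^3\vee\HH^3$ denotes two closed half-spaces of $\R^3$ glued at one boundary point.

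\medskip

\noindent{\bf Theorem~\ref{t3}.} {\it For $f=[6,10,9,8,18,11,12,21,14,15,13,16,17,19]$, the space $\Crit_f^{\geq0}\subset\Gr_{\geq0}(6,14)$ has an open subset homeomorphic to $\R^{10}\times(\HH^3\vee\HH^3)$. In particular, it is not a manifold with boundary, and it is not homeomorphic to a convex polytope.}

\medskip

The proof of Theorem~\ref{t1} rests on the concavity of the volume of an ideal hyperbolic tetrahedron. This tool goes back to I.~Rivin~\cite{Riv}, and it was applied to isoradial dimers on a torus in~\cite{Ken,KO}. Encoding a computation in a configuration space, as we do for Theorem~\ref{t2}, is the method of N.~Mn\"ev's universality theorem~\cite{Mn}.

\section{Strand diagrams and critical cells}\label{s2}

In this section we recall the definitions from~\cite{G1}. For positroid cells, see~\cite{Pos,KLS}.

\subsection{Strand diagrams}\label{ss21}

Throughout, $f=[f(1),\ldots,f(n)]$ is a {\it loopless bounded affine permutation}. This means a bijection $f\colon\Z\to\Z$ with $f(r+n)=f(r)+n$ and $r<f(r)\leq r+n$. Put
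$$
k=\frac1n\sum_{r=1}^n(f(r)-r),\qquad p^*=f^{-1}(p),\qquad J_r=\{p\in\Z\mid p^*<r<p\}.
$$
Each $J_r$ has $k-1$ elements.

\begin{definition}
On the circle $\R/n\Z$, call $r-\frac13$ the {\it head} $r$ and call $r+\frac13$ the {\it tail} $r$. The {\it strand diagram} of $f$ consists of $n$ chords, where the chord $p$ joins the tail $p^*$ to the head $p$. We say that $f$ is {\it connected} if the union of the chords is connected.
\end{definition}

Every diagram of oriented chords in which heads and tails alternate along the circle comes from some $f$. Write
\begin{equation}\label{eq21}
p\to q\qquad\text{if}\qquad p^*<q^*<p<q\leq p^*+n.
\end{equation}
For $p<q<p+n$, the chords $p$ and $q$ cross if and only if $p\to q$ or $q\to p+n$.

\begin{definition}
A function $\theta\colon\Z\to\R$ with $\theta_{p+n}=\theta_p+\pi$ is {\it admissible} if $\theta_p<\theta_q<\theta_p+\pi$ whenever $p<q<p+n$ and the chords $p$, $q$ cross. Define $\Theta_f$ as the space of admissible functions, modulo adding a constant on each connected component of the diagram.
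\end{definition}

If the diagram has $c$ components, then $\Theta_f$ is a nonempty open convex subset of $\R^{n-c}$.

\subsection{The map $\Meas_f$}\label{ss22}

Represent a point $X\in\Gr_{\geq0}(k,n)$ by a $k\times n$ matrix with nonnegative maximal minors $\Delta_I$, and extend its columns by $X_{r+n}=(-1)^{k-1}X_r$. Then $X\in\Pi_f^{>0}$ means that for each $r$, the number $f(r)$ is the least $p\geq r$ such that $X_r$ lies in the span of $X_{r+1},\ldots,X_p$. In this case $I_r=\{r\}\cup J_r$ indexes the lexicographically first basis among $X_r,X_{r+1},\ldots$. We read $I_r$ modulo $n$ when we write $\Delta_{I_r}$.

The map $\Meas_f$ is defined by means of the dimer model. We only need the following description, which determines it.

\begin{prop}[boundary measurement formula \cite{G1}]\label{p23}
The map $\Meas_f\colon\Theta_f\to\Pi_f^{>0}$ is continuous. If $\theta$ is admissible and $\theta_1,\ldots,\theta_n$ are distinct modulo $\pi$, then $\Meas_f(\theta)\subset\R^n$ is the span of the vectors $(\gamma_1(x),\ldots,\gamma_n(x))$, $x\in\R$, where
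$$
\gamma_r(x)=\prod_{p\in J_r}\sin(\theta_p-x).
$$
\end{prop}

\begin{theorem}\label{t1}
For every $f$, the map $\Meas_f\colon\Theta_f\to\Crit_f^{>0}$ is a homeomorphism.
\end{theorem}

\section{Proof of Theorem~\ref{t1}}\label{s3}

We will recover $\theta$ from the $n$ minors $\Delta_{I_r}$. Lemma~\ref{l31} identifies the logarithms of their ratios with the gradient of a function, and Proposition~\ref{p33} shows that this function is strictly concave.

Let $\Lambda(x)=-\int_0^x\log|2\sin y|\,dy$ be the Lobachevsky function. It satisfies $\Lambda(\pi-x)=-\Lambda(x)$. Define
$$
F_f(\theta)=\sum_{p=1}^n\ \sum_{q:\,p\to q}\Lambda(\theta_q-\theta_p).
$$
This is a smooth function on $\Theta_f$.

\begin{lemma}\label{l31}
If $X=\Meas_f(\theta)$ and $p=f(r)$, then $\log\bigl(\Delta_{I_{r+1}}(X)/\Delta_{I_r}(X)\bigr)=\partial F_f/\partial\theta_p$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\theta_1,\ldots,\theta_n$ are distinct modulo $\pi$. Since $X\in\Pi_f^{>0}$, there is a relation
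$$
\gamma_p=c\,\gamma_r+\sum_{r<j<p}c_j\gamma_j.
$$
We have $I_{r+1}=J_r\cup\{p\}$, so the columns $X_j$ with $r<j<p$ are spanned by the columns indexed by $J_r$. Hence $|c|=\Delta_{I_{r+1}}/\Delta_{I_r}$. Next, $p\in J_j$ for $r<j<p$. Evaluating the relation at $x=\theta_p$ therefore gives $c=\gamma_p(\theta_p)/\gamma_r(\theta_p)$.

After cancelling the factors indexed by $J_p\cap J_r$, the numerator has a factor for each $q$ with $p^*<q^*<p<q$. The denominator has a factor for each $v$ with $v^*<p^*<v<p$. The rule $v=q-n$ matches those $q$ for which $q>p^*+n$ with those $v$ for which $p>v^*+n$, and matched factors agree up to sign. Thus
$$
|c|=\prod_{q:\,p\to q}\sin(\theta_q-\theta_p)\Big/\prod_{v:\,v\to p}\sin(\theta_p-\theta_v).
$$
The two products have equally many factors, because $|J_p|=|J_r|$. The result follows from $\Lambda'(x)=-\log|2\sin x|$.
\end{proof}

We will write $F_f$ as a sum over triangles by removing triple crossings from the diagram one at a time. This is the usual removal of bridges; compare~\cite{Thu,G1}. The next lemma says that the triangles have positive angles. It is a form of the positivity of the critical edge weights from~\cite{G1}, and we give a direct proof.

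\begin{lemma}\label{l32}
Let $u=r+1$, $p=f(r)$, and $q=f(r+1)$, and suppose that $u<p<q<u+n$. Then every admissible $\theta$ satisfies
$$
\theta_u<\theta_p<\theta_q<\theta_{u+n}.
$$
\end{lemma}

\begin{proof}
The middle inequality holds because $p\to q$.

For the last one, put $s=u^*+n$. Since $f(s)=u+n$, we have $r+1<s<r+n$. Let $S$ be the set of all $v\leq r+n$ that can be reached from $q$ by a chain of arrows, including $q$ itself, and let $y=\max S$. By~\eqref{eq21}, the union of the intervals $[v^*,v)$, $v\in S$, is $[r+1,y)$.

Suppose that $y\leq s$. There are as many tails $r+1,\ldots,y-1$ as heads $r+2,\ldots,y$. The chord $p$ has its head in the second list, while its tail is not in the first. So for some $j\in[r+1,y)$, the head $f(j)$ is not in the second list modulo $n$. This means $y<f(j)\leq u+n$, and $f(j)\neq u+n$ because $j<s$. Choose $v\in S$ with $j\in[v^*,v)$. Then $j\neq v^*$, and so $v\to f(j)$. This contradicts the maximality of $y$.

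Hence $s\in[v^*,v)$ for some $v\in S$. Again $s\neq v^*$, so $v\to u+n$ and $\theta_q\leq\theta_v<\theta_{u+n}$.

Finally, reflect the circle and change the sign of $\theta$. In formulas, set $\tilde f(-j)=n+1-f(j)$ and $\tilde\theta_{n+1-j}=-\theta_j$. Then $\tilde\theta$ is admissible for $\tilde f$, and the hypothesis of the lemma holds for $\tilde r=-r-1$. The inequality just proved becomes $\theta_u<\theta_p$.
\end{proof}

\begin{prop}\label{p33}
The Hessian of $F_f$ is negative definite at every point of $\Theta_f$.
\end{prop}

\begin{proof}
First consider $\Lambda(a)+\Lambda(b)+\Lambda(c)$, where $a,b,c>0$ and $a+b+c=\pi$. In the coordinates $a,b$, the negative of its Hessian is
$$
\begin{pmatrix}\cot a+\cot c&\cot c\\ \cot c&\cot b+\cot c\end{pmatrix}.
$$
This matrix has positive diagonal entries and determinant $1$, so it is positive definite.

We now show that the Hessian of $F_f$ on $\R^n$ is negative semidefinite, and that it vanishes on a vector $x$ only if $x_p=x_q$ for all crossing chords $p,q$. We use induction on $n$ and, for fixed $n$, downward induction on $\sum_{r=1}^n(f(r)-r)^2$. The case $n=1$ is trivial.

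If some chord joins two adjacent endpoints, then it crosses nothing, and we delete it. Otherwise $r+1<f(r)<r+n$ for all $r$. Choose $r$ with $f(r)<f(r+1)$. Then Lemma~\ref{l32} applies; let $u,p,q,s$ be as in that lemma and its proof.

Let $f'$ be obtained from $f$ by exchanging the tails $r$ and $r+1$. This increases $\sum(f(r)-r)^2$ by $2(q-p)$. It changes only the crossings among the chords $u,p,q$, so $\theta$ is admissible for $f'$ by Lemma~\ref{l32}. Up to translation by $n$, the arrows among these chords are
\begin{align*}
\text{for }f\colon&\quad p\to q;\quad u\to p\ \text{ if }p\leq s;\quad q\to u+n\ \text{ if }s<q;\\
\text{for }f'\colon&\quad p\to u+n\ \text{ if }s<p;\quad u\to q\ \text{ if }q\leq s.
\end{align*}
Using $\Lambda(\pi-x)=-\Lambda(x)$, we obtain in all cases
$$
F_f=F_{f'}+\Lambda(\theta_p-\theta_u)+\Lambda(\theta_q-\theta_p)+\Lambda(\theta_{u+n}-\theta_q).
$$
The three arguments are positive and add up to $\pi$. So the Hessian of $F_f-F_{f'}$ is negative semidefinite, and it vanishes on $x$ only if $x_u=x_p=x_q$. This completes the induction.
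\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Since $\Theta_f$ is convex, Proposition~\ref{p33} implies that the gradient of $F_f$ is a diffeomorphism from $\Theta_f$ onto an open set. By Lemma~\ref{l31}, the gradient is the composition of $\Meas_f$ with a continuous map defined on $\Pi_f^{>0}$. Hence $\Meas_f$ has a continuous inverse on its image.
\end{proof}

\section{Compactifications and circuits}\label{s4}

\subsection{General construction}\label{ss41}

Let $f$ be connected. The inequalities defining $\Theta_f$ generate a periodic partial order on $\Z$. The compactification $\Comp_f$ records $\theta$ together with its restrictions, up to translation and scaling, to the connected convex subsets of this poset whose elements are distinct modulo $n$. We use only two facts about it. First, it is a compact semialgebraic set homeomorphic to a convex polytope, with interior $\Theta_f$~\cite{G3}. Second, $\Meas_f$ extends to the continuous surjection~\eqref{eq11}~\cite{G2}.

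The following lemma lets us compute a preimage in any convenient partial compactification. We say that a sequence {\it converges to a compact set} if it eventually stays in each neighborhood of that set. We call a compact set {\it tame} if it has a basis of open neighborhoods which deformation retract onto it.

\begin{lemma}\label{l41}
Let $U$ be a manifold with boundary whose interior is $\Theta_f$, let $Z\subset U$ be a tame compact set, and let $X\in\Crit_f^{\geq0}$. Suppose that a sequence in $\Theta_f$ converges to $Z$ if and only if its image under $\Meas_f$ converges to $X$. Then $\pi_f^{-1}(X)$ is homotopy equivalent to $Z$.
\end{lemma}

\begin{proof}
The set $Z'=\pi_f^{-1}(X)$ is tame.\footnote{The pair $(\Comp_f,Z')$ is definable in the o-minimal structure of restricted analytic functions, so it can be triangulated~\cite{vdD}. For the same reason, a compact semialgebraic subset of a locally compact semialgebraic set is tame.} Since $\Comp_f$ is compact, the sequences in $\Theta_f$ that converge to $Z'$ are the same as those that converge to $Z$. So the intersections with $\Theta_f$ of the neighborhoods of $Z$ and of the neighborhoods of $Z'$ are mutually cofinal.

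Choose such intersections $A_1\subset A_2\subset A_3\subset A_4$, coming alternately from open neighborhoods that deformation retract onto $Z$ and onto $Z'$. Choose the two neighborhoods of each kind to be nested. The inclusion of the interior into a manifold with boundary is a homotopy equivalence. Hence $A_1\to A_3$ and $A_2\to A_4$ are homotopy equivalences. It follows that $A_2\to A_3$ has a left and a right homotopy inverse, and so $Z'\simeq A_2\simeq A_3\simeq Z$.
\end{proof}

\subsection{Circuits}\label{ss42}

\begin{definition}\label{d42}
A {\it circuit} of width $d\geq3$ consists of $N$ {\it variables} and a sequence of {\it gates}. A gate $g$ has an ordered list $\In g$ of inputs and an ordered list $\Out g$ of outputs. The two lists have the same length, called the {\it size} of $g$. There are $d$ {\it initial} variables, which are not outputs, and every other variable occurs exactly once as an output. Every variable occurs at most once as an input, and only in a gate later than the one that outputs it. The $d$ variables that are not inputs are called {\it final}. We require that:
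\begin{itemize}
\item the first $d$ gates have size one, their inputs are the initial variables, and their outputs are not final;
\item the last gate has size one.
\end{itemize}
\end{definition}

The variables have two linear orders. The {\it entry order} lists the initial variables in the order in which they are used, followed by the outputs, gate by gate. The {\it exit order} lists the inputs, gate by gate, followed by the final variables in their entry order. We name the variables $1,\ldots,N$ according to the exit order. Thus $1,\ldots,d$ are initial, $N-d+1,\ldots,N$ are final, and $N$ is the output of the last gate.

Set
$$
p^*=(\text{position of $p$ in the entry order})-d-1,
$$
and define an affine permutation $f_0$ of period $N$ by $f_0(p^*)=p$. If $p$ is the $i$th input of a gate, then $p^+:=f_0(p-1)$ is the $i$th output of that gate, and $p<p^+\leq N$. It follows that $2\leq f_0(r)-r\leq N$ for all $r$. The sequences $p,p^+,p^{++},\ldots$ that start at the initial variables partition the variables into $d$ {\it wires}, each ending at a final variable.

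Let $W_r\subset\{1,\ldots,N\}$, $r\in\Z/N\Z$, be the reduction modulo $N$ of the set $J_r$ for $f_0$. These sets have $d$ elements, and they are given by
\begin{equation}\label{eq41}
\begin{aligned}
W_r&=(W_{r-1}\setminus\{r\})\cup\{r^+\},&&1\leq r\leq N-d,\\
W_{N-d+i}&=\{1,\ldots,i\}\cup\{N-d+i+1,\ldots,N\},&&0\leq i\leq d.
\end{aligned}
\end{equation}
Let $H$ be the set of all $w$ such that $w$ and $w+1$ are inputs of the same gate. We call these indices {\it hidden}. They satisfy $d<w<N-d$.

\subsection{Ears}\label{ss43}

Take two adjacent endpoints of a strand diagram that belong to different chords. To {\it attach an ear} there, exchange the two endpoints, and add a new chord with one end just before them and the other just after them.\footnote{In~\cite{ABC} these operations are called inverse soft factors.} There is one way to orient the new chord so that heads and tails still alternate. The new chord crosses exactly the two old chords involved. These two cross afterwards if and only if they did not cross before, and no other crossings change.

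\begin{definition}\label{d43}
The permutation $f$ of a circuit is obtained from $f_0$ by attaching the following ears $e$. We denote by $i_e<j_e$ the two chords that $e$ crosses.

(I) For each $w\in H$, an ear at the head $w$ and the tail $w$. Here $i_e=w$ and $j_e=f_0(w)$.

(II) For each $w$ with $N-d<w<N-1$, an ear at the tail $w$ and the head $w+1$. Here $i_e=w+1-(N-d)$ and $j_e=w+1$.
\end{definition}

Let $E$ be the set of ears. We keep the names $1,\ldots,N$ for the old chords, and the symbols $p^*$ and $p\to q$ continue to refer to $f_0$.

\begin{lemma}\label{l44}
{\rm (i)} If two old chords $p<q$ cross in the diagram of $f$, then $p$ precedes $q$ in the entry order.

{\rm (ii)} The following pairs cross in the diagram of $f$: two initial variables; two final variables; $p$ and $p^+$; $d$ and $i^+$ for $i\leq d$; two outputs of one gate on which the entry and exit orders agree; $1$ and $N$; and $i_e$ and $j_e$ for an ear of type~{\rm I}.
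\end{lemma}

\begin{proof}
(i) If $p\to q$, then $p^*<q^*$. If $q\to p+N$, then $p^*<0$, so $p$ is initial and precedes every $q>p$. The only other crossings are of the form $(i_e,j_e)$, and these pairs satisfy $i_e^*<j_e^*$.

(ii) Let $p<q$ be a pair of one of the first five kinds. Then $p^*<q^*<p<q$. If $p>d$, then $p^*\geq0$. If $p\leq d$, then $p^*\geq-d$ and $q\leq N-d$. In both cases $q\leq p^*+N$, so $p\to q$. Also $N\to N+1$.

For an ear of type~I, the chords $w$ and $f_0(w)$ do not cross in $f_0$, because $f_0(w)^*=w$ and $w^*\geq0$. So this ear creates a crossing. For an ear of type~II, $i_e$ is an initial variable other than $1$ and $j_e$ is final. So this ear affects no pair in our list.
\end{proof}

In particular, $f$ is connected. Normalize $\theta_1=0$. By part~(ii), admissible functions satisfy
\begin{equation}\label{eq42}
0=\theta_1<\ldots<\theta_d<\theta_p<\theta_N<\pi\qquad\text{for }d<p<N,
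\end{equation}
and $\theta_{i_e}<\theta_{j_e}$ for every ear. Write $\theta_p=\eps t_p$ with $\eps=\theta_N$. Then $\eps$ ranges over $(0,\pi)$, and $t$ ranges over the open polytope
$$
T=\{t\in\R^N\mid t_1=0,\ t_N=1,\ t_p<t_q\text{ for all old chords $p<q$ that cross in }f\}.
$$
For each ear, take the lift of its head to $\R$ that lies between the heads $j_e-N$ and $i_e$. The only condition on the corresponding angle $\theta_e$ is
\begin{equation}\label{eq43}
\theta_{j_e}-\pi<\theta_e<\theta_{i_e}.
\end{equation}

\section{Projection $\pi_f$}\label{s5}

In this section $f$ is the permutation of a circuit. We let the $N$ old points collide, so that $\eps\to0$ and $t$ becomes the shape of an infinitesimal cluster. We then determine how much of $t$ the projection remembers.

For an ear $e$, put $\delta_e=\frac12(\theta_{j_e}-\theta_{i_e})$ and $\varphi_e=\frac12(\theta_{i_e}+\theta_{j_e})-\theta_e$. Condition~\eqref{eq43} says that $\delta_e<\varphi_e<\pi-\delta_e$. So we may replace $\theta_e$ by the coordinate $z_e=\tan\delta_e\cot\varphi_e\in(-1,1)$. Define
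\begin{equation}\label{eq51}
\kappa_e=2\sqrt{\sin^2\delta_e+z_e^2\cos^2\delta_e}.
\end{equation}
Then $\kappa_e=2\sin\delta_e/\sin\varphi_e$ and $\sin(\varphi_e\pm\delta_e)=(1\pm z_e)\sin\varphi_e\cos\delta_e$. The three-term identity for sines becomes
\begin{equation}\label{eq52}
\kappa_e\sin(\theta_e-x)=(1+z_e)\sin(\theta_{i_e}-x)-(1-z_e)\sin(\theta_{j_e}-x).
\end{equation}
Notice that $\kappa_e\to0$ if and only if $\delta_e\to0$ and $z_e\to0$.

Let $T'$ be the relatively open subset of the closed polytope $\overline T$ on which $t_1<\ldots<t_d<t_p<1$ for $d<p<N$. Our partial compactification is
$$
U=T'\times[0,\pi)\times(-1,1)^E,
$$
with coordinates $(t,\eps,z)$. It is a manifold with boundary whose interior is $\Theta_f$. The functions $\delta_e=\frac12\eps(t_{j_e}-t_{i_e})$ and $\kappa_e$ are continuous on $U$.

Let $Y(t,\eps)\subset\R^{\Z/N\Z}$ be the span of the vectors $(G_r(\xi))_r$, $\xi\in\R$, where
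$$
G_r(\xi)=\prod_{p\in W_r}\Bigl(\frac{\sin\eps t_p}{\eps}-\xi\cos\eps t_p\Bigr).
$$
For $\eps=0$ this means $G_r(\xi)=\prod_{p\in W_r}(t_p-\xi)$. For $\eps>0$, the substitution $\eps\xi=\tan x$ shows that $Y(t,\eps)$ is spanned by the vectors $(g_r(x))_r$, where $g_r(x)=\prod_{p\in W_r}\sin(\theta_p-x)$.

Regard the $G_r$ as binary forms of degree $d$, and let $0\leq i<d$. By~\eqref{eq41} and the definition of $T'$, the linear factor with $p=i+1$ divides $G_{N-d+i+1},\ldots,G_N$ but not $G_{N-d+i}$. So $G_{N-d},\ldots,G_N$ is a basis of the space of forms. Hence $Y(t,\eps)$ has dimension $d+1$ and varies continuously, and $y_{N-d},\ldots,y_N$ are coordinates on it.

Introduce two further coordinates $y_e',y_e''$ for each ear of type~I, and one further coordinate $y_e$ for each ear of type~II. With $w$ as in Definition~\ref{d43}, consider the system
\begin{equation}\label{eq53}
\begin{aligned}
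&(y_r)_r\in Y(t,\eps),\\
&\kappa_ey_w=(1+z_e)y_e'-(1-z_e)y_e''&&\text{for $e$ of type I},\\
&\kappa_ey_e=(1+z_e)y_{w+1}-(1-z_e)y_w&&\text{for $e$ of type II}.
\end{aligned}
\end{equation}
Define $M(t,\eps,z)$ as the image of its solution space under forgetting the hidden coordinates $y_w$, $w\in H$.

\begin{lemma}\label{l51}
The map $M\colon U\to\Gr(k,n)$ is continuous. Up to a fixed signed permutation of the coordinates, it agrees with $\Meas_f$ on $\Theta_f$.
\end{lemma}

\begin{proof}
Since $1+z_e\neq0$, the ear equations are linearly independent. So the solution space has dimension $d+1+|H|$ and varies continuously. Forgetting the hidden coordinates is injective on it, because $N-d,\ldots,N$ are not hidden. This proves continuity.

We now read off the functions $\gamma_r$ from the diagram of $f$. An ear of type~I belongs to every set $J_r$, except for the two that replace the old index $w$. An ear of type~II belongs to just one set $J_r$, whose index is inserted between $w$ and $w+1$. Let $P$ be the product of $\sin(\theta_e-x)$ over the ears of type~I. Up to constant signs, the functions $\gamma_r$ are
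\begin{align*}
&Pg_r&&\text{for }r\notin H,\\
&Pg_w\frac{\sin(\theta_{i_e}-x)}{\sin(\theta_e-x)}\quad\text{and}\quad Pg_w\frac{\sin(\theta_{j_e}-x)}{\sin(\theta_e-x)}&&\text{for $e$ of type I},\\
&P\sin(\theta_e-x)\prod_{p\in W_w\cap W_{w+1}}\sin(\theta_p-x)&&\text{for $e$ of type II}.
\end{align*}
In particular, $k=d+1+|H|$. By~\eqref{eq52}, these functions satisfy~\eqref{eq53} if we set $y_w=Pg_w$ for $w\in H$. Proposition~\ref{p23} gives $\Meas_f(\theta)\subset M(t,\eps,z)$ for generic $\theta$. The dimensions are equal, and the general case follows by continuity.
\end{proof}

From now on we ignore the signed permutation. The space $Y(t,\eps)$ contains the vectors $\alpha$ and $\beta$ obtained by evaluating at the two ends of the cluster:
$$
\alpha_r=\prod_{p\in W_r}\frac{\sin\eps t_p}{\eps},\qquad\beta_r=\prod_{p\in W_r}\frac{\sin\eps(1-t_p)}{\eps}.
$$
The entry $\alpha_r$ vanishes exactly for $N-d<r\leq N$, and $\beta_r$ vanishes exactly for $N-d\leq r<N$. If a gate $g$ has inputs $r+1,\ldots,r'$, then $r$ and $r'$ are not hidden, and we define its {\it gate ratios}
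$$
\lambda_g=\alpha_r/\alpha_{r'},\qquad\mu_g=\beta_{r'}/\beta_r.
$$
For $\eps=0$ they satisfy the {\it gate equations}
\begin{equation}\label{eq54}
\prod_{p\in\In g}t_p=\lambda_g\prod_{p\in\Out g}t_p,\qquad\prod_{p\in\Out g}(1-t_p)=\mu_g\prod_{p\in\In g}(1-t_p).
\end{equation}

\begin{lemma}\label{l52}
The gate ratios of a point of $U$ depend only on its image $X\in M(U)$, and they depend on $X$ continuously.
\end{lemma}

\begin{proof}
Intersect $X$ with the coordinate subspace on which $y_{N-d+1},\ldots,y_N$ and all the $y_e$ of type~II vanish. The intersection always has dimension $1+|H|$. Its projection to the coordinates $y_r$, $r\notin H$, is always the line spanned by the restriction of $\alpha$. Since both dimensions are constant, this line depends continuously on $X$. The same argument applies to $\beta$.
\end{proof}

Fix $t^0\in T'$ and put $X_0=M(t^0,0,0)\in\Crit_f^{\geq0}$. Let $\Sigma$ be the set of solutions $t\in\overline T$ of~\eqref{eq54}, where $\lambda_g$ and $\mu_g$ are the gate ratios of $X_0$.

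\begin{prop}\label{p53}
{\rm (i)} The set $\Sigma$ is contained in $T'$, and $M(t,0,0)=X_0$ for all $t\in\Sigma$.

{\rm (ii)} A sequence in $\Theta_f$ converges to $\Sigma\times\{0\}\times\{0\}\subset U$ if and only if its image converges to $X_0$.

{\rm (iii)} The preimage $\pi_f^{-1}(X_0)$ is homotopy equivalent to $\Sigma$.
\end{prop}

\begin{proof}
(i) Consider a gate of size one with input $p$, output $q$, and $t_p^0<t_q^0$. Then $\lambda_g,\mu_g\in[0,1)$, and the equations~\eqref{eq54} have the unique solution
\begin{equation}\label{eq55}
t_q=\frac{1-\mu_g}{1-\lambda_g\mu_g},\qquad t_p=\lambda_gt_q.
\end{equation}
So every $t\in\Sigma$ agrees with $t^0$ on the inputs and outputs of the first $d$ gates. The coordinates of $t$ weakly increase along each wire, and therefore $t_p>t_d$ for $p>d$. Every gate but the last has $\mu_g>0$, so induction on the gates gives $t_p<1$ for $p\neq N$. Thus $t\in T'$.

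For $\eps=0$ and $z=0$, the ear equations say that $y_e'=y_e''$ for type~I and that $y_{N-d+1}=\ldots=y_{N-1}$. The coordinates $y_e$ of type~II are free. The subspace of $Y(t,0)$ on which $y_{N-d+1}=\ldots=y_{N-1}$ has dimension three. It is spanned by $\alpha$, $\beta$, and the vector $(1,\ldots,1)$, which comes from the leading coefficients of the $G_r$. Outside $H$, the vectors $\alpha$ and $\beta$ are determined up to scale by the gate ratios. Hence $M(t,0,0)=X_0$.

(ii) One direction follows from (i) and the continuity of $M$. For the other, take a sequence in $\Theta_f$ whose images $X$ converge to $X_0$. We omit the index of the sequence.

Let $e$ be an ear of type~II. The coordinate vector of $y_e$ lies in $X_0$, so it is a limit of vectors in the spaces $X$. By~\eqref{eq53}, $\kappa_e\to0$. Therefore $z_e\to0$, and $\theta_{N-d+i}-\theta_i\to0$ for $2\leq i\leq d-1$. The cases $i=2$ and $i=d-1$, together with $\theta_{d-1}<\theta_{N-d+2}$, give $\theta_{N-1}-\theta_2\to0$.

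Choose $p\in\{2,3\}$ whose wire does not end at $N$, and let $q=p^+$. By Lemma~\ref{l44} we have $\theta_2\leq\theta_p<\theta_q\leq\theta_{N-1}$, so $\theta_q-\theta_p\to0$. By Lemma~\ref{l52}, the ratio $\sin\theta_p/\sin\theta_q$ tends to a limit smaller than $1$. This forces $\theta_p<\pi/2$ eventually. Since $\sin\theta_q-\sin\theta_p\to0$, it also forces $\sin\theta_p\to0$. Thus $\theta_p\to0$. The same argument for the ratio $\sin(\eps-\theta_q)/\sin(\eps-\theta_p)$ gives $\eps-\theta_q\to0$. We conclude that $\eps\to0$.

Lemma~\ref{l52} now shows that every limit point of $t$ in $\overline T$ satisfies~\eqref{eq54}. So $t$ converges to $\Sigma$. By (i), the entries $\alpha_w$, $w\in H$, stay bounded away from zero.

Finally, the system~\eqref{eq53} has the bounded solution
$$
y_r=\alpha_r,\qquad y_e'=-y_e''=\tfrac12\kappa_e\alpha_w\ \text{ (type I)},\qquad y_e=0\ \text{ (type II)}.
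$$
Since $y_e'=y_e''$ on $X_0$, it follows that $\kappa_e\to0$, and hence $z_e\to0$, for the ears of type~I too.

(iii) The set $\Sigma$ is compact and semialgebraic, so this follows from (ii) and Lemma~\ref{l41}.
\end{proof}

\section{Universality of the preimages}\label{s6}

\begin{theorem}\label{t2}
Every nonempty finite simplicial complex is homotopy equivalent to the preimage of a point of $\Crit_f^{\geq0}$ under $\pi_f$, for some connected $f$.
\end{theorem}

By Proposition~\ref{p53}, it suffices to realize the given complex $K$, up to homotopy, as the solution set $\Sigma$ of a circuit. One large gate will produce a sphere, and gates of sizes one and two will remove caps from it.

\begin{lemma}\label{l61}
Let $S$ be a round unit sphere of sufficiently large dimension. There are linear functions $\ell_1,\ldots,\ell_R$ and constants $c_1,\ldots,c_R$ with the following property. If functions $\psi_j\colon S\to\R$ are sufficiently $C^1$-close to $c_j-\ell_j$, then the set $\{\psi_1\geq0,\ldots,\psi_R\geq0\}$ is homotopy equivalent to $K$.
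\end{lemma}

\begin{proof}
Embed $K$ in $S$, and let $Q$ be a smooth compact regular neighborhood of it. For small $\eta>0$, let $C$ be the collar swept out by the outward normal segments of length $\eta$ along $\partial Q$. Every cap of $S$ has the form $\{c-\ell\leq0\}$.

If a point $x$ is at distance greater than $\eta$ from $Q$, choose a cap centered at $x$ which misses $Q\cup C$. If $x$ is at distance exactly $\eta$, continue the normal segment through $x$ for a further distance $\eta$. The cap of radius $\eta$ about its endpoint meets $Q\cup C$ only at $x$, and we enlarge this cap slightly. The interiors of finitely many of the chosen caps cover all points at distance at least $\eta$ from $Q$. The corresponding functions $\psi_j=c_j-\ell_j$ have three properties:
\begin{itemize}
\item all of them are positive on $Q$;
\item at each point at distance at least $\eta$ from $Q$, one of them is negative;
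\item at each point of $C$ where $\psi_j\leq0$, the outward normal derivative of $\psi_j$ is negative.
\end{itemize}
These properties survive a $C^1$-small perturbation. They imply that $\{\psi_1\geq0,\ldots,\psi_R\geq0\}$ is the union of $Q$ and an initial part of each normal segment. So this set deformation retracts onto $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Apply Lemma~\ref{l61} to the unit sphere $S$ of the hyperplane $V=\{x\in\R^m\mid\sum x_i=0\}$, for large $m$.

\smallskip

{\it The circuit.} Take $d=m+R(m+1)+1$. We call the outputs of the first $d$ gates {\it constants}. Each of them will be used once as an input. The next gate has $m$ constants as inputs, and its list of outputs is $(a_m^0,\ldots,a_1^0)$. Then come $R$ rounds. Round $j$ consists of the following gates, where $s_1^j$ means $b_1^j$:
\begin{align*}
(a_i^{j-1},\text{constant})&\longmapsto(b_i^j,a_i^j),&&i=1,\ldots,m;\\
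(s_{i-1}^j,b_i^j)&\longmapsto(s_i^j,u_i^j),&&i=2,\ldots,m;\\
(\text{constant})&\longmapsto(v^j).
\end{align*}
The last gate has the remaining constant as its input.

In each gate of size two, the first output precedes the second in the exit order, so the two cross by Lemma~\ref{l44}~(ii). The variables $u_m^j$ and $v^j$ are final, so they also cross. On the variables $a_i^0$ the two orders are opposite, so no two of them cross by Lemma~\ref{l44}~(i).

\smallskip

{\it The base point.} We write $t(p)$ for $t_p$. Let $\tau$ be a function on the variables with $\tau(1)=0$ and $\tau(N)=1$ which increases strictly in the entry order, except for the ties
$$
\tau(a_1^0)=\ldots=\tau(a_m^0)=:b,\qquad\tau(u_m^j)=\tau(v^j).
$$
By Lemma~\ref{l44}~(i), we have $\tau\in T'$. Near $\tau$, the polytope $\overline T$ is defined by the $R$ inequalities $t(u_m^j)\leq t(v^j)$ alone.

Give every gate of size two the ratios that it has at $(\tau,0,0)$. The equations~\eqref{eq54} then prescribe, in terms of the inputs, the values at $0$ and $1$ of the monic quadratic polynomial whose roots are the outputs. Since the two outputs are ordered on $\overline T$, they are determined by the inputs. They depend smoothly on the inputs near $\tau$, where the roots are distinct. So when the constants are fixed at their $\tau$-values, all outputs of gates of size two are smooth functions of $t(a_1^0),\ldots,t(a_m^0)$ near $(b,\ldots,b)$.

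Put $t(a_i^0)=b\exp(hx_i)$ with $x\in V$. Let a dot denote $d/dh$ at $h=0$, and set
$$
\nu(p)=\frac{\dot t(p)}{\tau(p)(1-\tau(p))}.
$$
Thus $\nu(a_i^0)=x_i/(1-b)$. Differentiating the logarithms of~\eqref{eq54}, we see that a gate of size two preserves both $\sum\nu(p)$ and $\sum\nu(p)\tau(p)$. Hence its outputs $(q,q')$ satisfy
\begin{equation}\label{eq61}
\nu(q)=\sum_{p\in\In g}\frac{\tau(q')-\tau(p)}{\tau(q')-\tau(q)}\,\nu(p),\qquad
\nu(q')=-\sum_{p\in\In g}\frac{\tau(q)-\tau(p)}{\tau(q')-\tau(q)}\,\nu(p).
\end{equation}
All the fractions here are positive.

We claim that $\tau$ can be chosen so that
\begin{equation}\label{eq62}
\dot t(u_m^j)=\ell_j(x)\qquad\text{for all }x\in V\text{ and }j=1,\ldots,R.
\end{equation}
First fix all values of $\tau$ other than $\tau(a_i^j)$, $j\geq1$. We choose these remaining values round by round. By~\eqref{eq61}, $\nu(a_i^{j-1})$ is a positive multiple of $(-1)^{j-1}x_i$, and
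$$
\dot t(u_m^j)=(-1)^j\sum_{i=1}^mC_ix_i,\qquad C_i=C_i'\,\frac{\tau(a_i^j)-\tau(a_i^{j-1})}{\tau(a_i^j)-\tau(b_i^j)}.
$$
The numbers $C_i'>0$ depend only on values that have already been chosen. As $\tau(a_i^j)$ decreases to $\tau(b_i^j)$, the coefficient $C_i$ takes all sufficiently large values. Since $\sum x_i=0$ on $V$, every linear function on $V$ can be written with coefficients $C_i$ that are all as large as we wish. This proves the claim.

\smallskip

{\it The solution set.} Let $h>0$ be small. We use the gate ratios of $(\tau,0,0)$, with two changes. For the gate with output $v^j$, we compute the ratios with $\tau(v^j)+hc_j$ in place of $\tau(v^j)$. For the gate of size $m$, we change $\mu_g$ so that, with the constants at their $\tau$-values, its equations read
\begin{equation}\label{eq63}
\prod_it(a_i^0)=b^m,\qquad\sum_i\log(1-t(a_i^0))=m\log(1-b)-\frac{bh^2}{2(1-b)^2}.
\end{equation}
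Let $\Sigma_h$ be the set of all solutions of~\eqref{eq54} in $\overline T$ for these ratios.

By~\eqref{eq55}, the equations of the gates of size one hold exactly when the initial variables and the constants have their $\tau$-values and $t(v^j)=\tau(v^j)+hc_j$. The first equation in~\eqref{eq63} says that $t(a_i^0)=b\exp(hx_i)$ with $x\in V$. The second then becomes
$$
\frac{2(1-b)^2}{bh^2}\sum_i\log\frac{1-b}{1-b\exp(hx_i)}=1.
$$
The left side is convex in $x$. On $V$ it extends smoothly to $h=0$, where it equals $|x|^2$. So the entire solution set of~\eqref{eq63} is a radial graph $S_h$ over $S$, and $S_h\to S$ in the $C^1$ topology as $h\to0$.

Each $x\in S_h$ determines all the remaining variables, and the resulting point $t$ is close to $\tau$. It lies in $\overline T$ if and only if the functions
$$
\psi_j(x)=\frac{t(v^j)-t(u_m^j)}h
$$
are nonnegative. By~\eqref{eq62}, after we identify $S_h$ with $S$, the function $\psi_j$ converges to $c_j-\ell_j$ in the $C^1$ topology. Lemma~\ref{l61} gives $\Sigma_h\simeq K$ for small $h$.

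Take any $t^0\in\Sigma_h$. It lies in $T'$ because it is close to $\tau$. For $X_0=M(t^0,0,0)$, Proposition~\ref{p53}~(iii) gives $\pi_f^{-1}(X_0)\simeq\Sigma_h\simeq K$.
\end{proof}

\section{Applications}\label{s7}

\subsection{A critical variety which is not a manifold}\label{ss71}

\begin{theorem}\label{t3}
For $f=[6,10,9,8,18,11,12,21,14,15,13,16,17,19]$, the space $\Crit_f^{\geq0}\subset\Gr_{\geq0}(6,14)$ has an open subset homeomorphic to $\R^{10}\times(\HH^3\vee\HH^3)$. In particular, it is not a manifold with boundary, and it is not homeomorphic to a convex polytope.
\end{theorem}

\begin{proof}
Consider the circuit with $d=3$, $N=11$, and gates
$$
(1)\mapsto(4),\quad(2)\mapsto(5),\quad(3)\mapsto(8),\quad(4,5)\mapsto(7,6),\quad(6,7)\mapsto(9,10),\quad(8)\mapsto(11).
$$
It has $f_0=[5,8,7,6,9,10,11,12,13,14,15]$ and $H=\{4,6\}$. Attaching ears of type~I at $w=4,6$ and an ear of type~II at $w=9$ gives the stated $f$. We write $z=(z_4,z_6,z_9)$ accordingly.

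The only sets $W_r$ that contain $6$ or $7$ are
$$
W_4=\{5,7,8\},\qquad W_5=\{6,7,8\},\qquad W_6=\{7,8,9\}.
$$
Let $\sigma$ exchange $t_6$ and $t_7$. Then $G_r$ is invariant under $\sigma$ for every $r\notin H$.

Choose $t^0$ strictly increasing in the entry order. The variables $7$ and $6$ are adjacent in this order and do not cross, so both $t^0$ and $\sigma t^0$ lie in $T$. Let $B$ be a small closed $9$-ball about $t^0$, such that $B$ and $\sigma B$ are disjoint and contained in $T$. Put
$$
D=(B\cup\sigma B)\times[0,1]\times[-\tfrac12,\tfrac12]^3\subset U.
$$
Solving~\eqref{eq54} gate by gate, we see that the gate ratios at $\eps=0$ determine $t$ up to $\sigma$. In particular, $\Sigma=\{t^0,\sigma t^0\}$ for $X_0=M(t^0,0,0)$. By Proposition~\ref{p53}~(ii), the compact set $M(D)$ contains all points of $\Crit_f^{>0}$ near $X_0$. It is therefore a neighborhood of $X_0$ in $\Crit_f^{\geq0}$.

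We claim that the identifications made by $M$ on $D$ are exactly
\begin{equation}\label{eq71}
(t,0,z)\sim(\sigma t,0,z)\qquad\text{for }z_4=z_6=0.
\end{equation}
These points are identified, because $\kappa_4=\kappa_6=0$ there and the hidden coordinates drop out of the ear equations.

Conversely, suppose that two distinct points of $D$ have the same image $X$. By Theorem~\ref{t1} and the density of $\Theta_f$ in $U$, both have $\eps=0$. The point $X$ determines $z$, as follows. For an ear of type~I, the vectors of $X$ supported on $y_e',y_e''$ are the multiples of $(1-z_e,1+z_e)$. For the ear of type~II, the equation in~\eqref{eq53} is the only linear relation on $X$ among $y_e,y_9,y_{10}$. By Lemma~\ref{l52}, the two points are thus $(t,0,z)$ and $(\sigma t,0,z)$.

Take a vector of $X$ with $y_r=\alpha_r$ for $r\notin H$. These values are the same for $t$ and $\sigma t$, and in either description they force $y_w=\alpha_w$ for $w\in H$. So the equations of type~I give
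$$
\kappa_w\alpha_w(t)=\kappa_w\alpha_w(\sigma t),\qquad w=4,6.
$$
But $\alpha_4=t_5t_7t_8$, $\alpha_6=t_7t_8t_9$, and $t_6\neq t_7$. Hence $\kappa_4=\kappa_6=0$, which proves the claim.

Since $D$ is compact, $M(D)$ is homeomorphic to the quotient of $D$ by~\eqref{eq71}. Near $X_0$, the coordinates $(t,z_9)$ give a factor $\R^{10}$, and the coordinates $(\eps,z_4,z_6)$ give two half-spaces glued at the origin.

The link of the wedge point in $\HH^3\vee\HH^3$ consists of two disjoint disks. So the local homology of $\Crit_f^{\geq0}$ at $X_0$ is $\Z$ in degree $11$. This cannot happen in a $13$-dimensional manifold with boundary.
\end{proof}

\subsection{Contractibility}\label{ss72}

In~\cite{LTV}, the contractibility of the preimages of points is what shows that the projections, restricted over any face, are homotopy equivalences. By Theorem~\ref{t2}, this argument is not available for $\pi_f$ in general. Theorem~\ref{t3} shows that a critical cell need not be a cell of any regular CW decomposition of $\Gr_{\geq0}(k,n)$, although it is an open ball by Theorem~\ref{t1}. Both obstructions are local, and we do not know whether $\Crit_f^{\geq0}$ is always contractible.

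\end{document}
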